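\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gm}{\mathfrak{m}}

\title{Cyclic $p$-rational Number Fields of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (primary), 11R27, 11J95 (secondary)}

\begin{document}

\begin{abstract}
For all primes $p$ outside a set of density zero, we prove that there is a totally real cyclic $p$-rational field whose degree is a prime different from $p$ and larger than $\frac14\sqrt{\log p}$. This is a cyclic analogue, for almost all $p$, of Greenberg's conjecture on multi-quadratic fields. It follows from a result towards Gras's conjecture: every cyclic field of large prime degree $\ell$ and conductor at most $\ell^{2-\varepsilon}$ is $p$-rational at all the primes $p$ which are primitive roots modulo $\ell$, apart from a set of upper density at most $\exp(-\ell^{\varepsilon/3})$. The proofs are unconditional and use no explicit unit.
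\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number. A number field $F$ is $p$-rational when its maximal pro-$p$-extension unramified outside $p$ has a free pro-$p$ Galois group \cite{MN}. Going up $p$-extensions produces such fields in arbitrarily large degree. In degree prime to $p$ they are expected to be abundant, but they are hard to find. Greenberg \cite[Conjecture 4.8]{Gre} conjectured that for every odd $p$ there are multi-quadratic $p$-rational fields of arbitrarily large degree. Hajir and Maire \cite[Conjecture 0.2]{HM} conjectured that, for every integer $\ell$ prime to $p$, some totally imaginary field has a $p$-rational cyclic extension of degree $\ell$. Gras \cite[Conjecture 8.11]{Gra} conjectured that a given number field is $p$-rational for all large $p$; see also \cite{BGKK}.

The main difficulty is to show that global units are not local $p$-th powers. For multi-quadratic fields this has been done by writing the units down. Benmerieme and Movahhedi \cite{BM} obtained in this way bi-quadratic $p$-rational fields for every $p$, and Koperecz \cite{Ko} obtained tri-quadratic ones for infinitely many $p$; see also \cite{CLS,LG}, and \cite{BR} for numerical examples. In the cyclic case, Lim \cite{Lim} proved that $\Q(\mu_{2\ell+1})^+$ is $p$-rational when $\ell$ and $2\ell+1$ are prime and the odd prime $p<4\ell$ is a primitive root modulo $\ell$.

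For a fixed field and varying $p$, the problem is akin to that of non-Wieferich primes, and until recently the results assumed the $abc$-conjecture \cite{MR}. Using a determinant method of Matsusaka, Bachmann \cite{Ba} has now proved that there are infinitely many non-Wieferich primes to the base $2$. Nishibuchi \cite{Ni} has shown that a positive proportion of the primes are not Wall--Sun--Sun primes, which means that $\Q(\sqrt5)$ is $p$-rational for a positive proportion of $p$. These proofs rest on numerical estimates for a determinant attached to one small algebraic number. Here we treat fields whose units are not small, and about which we use only a bound for the regulator.

In Section 2, we call $p$ a Wieferich prime of $F$ when every unit of $F$ is a $p$-th power at all the places above $p$. Suppose $F$ is cyclic of odd prime degree $\ell$ over $\Q$ or over an imaginary quadratic field. Among the large primes which are primitive roots modulo $\ell$, the Wieferich primes are then the only ones at which $F$ fails to be $p$-rational. We also attach to each vanishing sum of units a congruence which holds at these primes.

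Section 3 contains a zero estimate. In Section 4, we use it to bound the Wieferich primes of an arbitrary number field of degree $n$, unit rank $r\geq1$ and regulator $R_F$. Their upper density is at most
$$20\,n^4\exp\Big(-\frac{n}{10^4\rho_F}\Big),\qquad\text{where }\rho_F:=\max(1,R_F^{1/r})$$
(Theorem \ref{general}). The idea is as follows. When $\rho_F$ is small compared with $n$, the box principle yields very many vanishing sums of units. From these we build a non-zero determinant which is divisible by a high power of each Wieferich prime in a long interval.

In Section 5, we deduce that a cyclic field of large prime degree $\ell$ and conductor at most $\ell^{2-\varepsilon}$ is $p$-rational at nearly all the primes which are primitive roots modulo $\ell$ (Theorem \ref{cyclic}). For almost every prime $\ell$, this gives an explicit field of degree $\ell$ which is $p$-rational for a positive proportion of $p$ (Corollary \ref{fixed}). Letting $\ell$ vary, we find that almost every prime $p$ admits a cyclic $p$-rational field of prime degree $\ell\neq p$ with $\ell>\frac14\sqrt{\log p}$ (Theorem \ref{almostall}). We also obtain the corresponding cases of the conjecture of Hajir and Maire (Corollary \ref{imaginary}). Greenberg's conjecture itself is not proved here, and the last subsection explains why the method does not reach it.

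The following notation is used for a number field $F$.

\medskip
\begin{tabular}{rl}
$o_F$, $U_F$ & ring of integers and group of units;\\
$d_F$, $h_F$, $R_F$ & discriminant, class number and regulator;\\
$n$, $r$ & degree over $\Q$ and rank of $U_F$;\\
$U_v$ & group of units of the completion at a finite place $v$;\\
$\iota_p$ & the natural map $U_F/U_F^p\to\bigoplus_{v\mid p}U_v/U_v^p$;\\
$E$ & Galois closure of $F$ over $\Q$, viewed inside $\C$.
\end{tabular}
\medskip

The letter $\varphi$ denotes Euler's function. For a multi-index $\kappa$, we write $|\kappa|$ for the sum of its entries. Densities are natural densities in the set of all primes. We use Chebyshev's bound $\log\operatorname{lcm}(1,\dots,\lfloor x\rfloor)\leq2x$ without further mention.

\section{$p$-rationality and Wieferich primes}

When $p\nmid 2d_Fh_F$, the $p$-Hilbert class field of $F$ is trivial and no $p$-adic completion of $F$ contains $\mu_p$. The criterion \cite[Proposition 2.3]{BM} then reads as follows.

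\begin{pro}\label{criterion}
Suppose $p\nmid 2d_Fh_F$. Then $F$ is $p$-rational if and only if $\iota_p$ is injective.
\end{pro}

At the other extreme, we say that $p\nmid2d_F$ is a \emph{Wieferich prime of $F$} if $\iota_p$ is trivial. Let $W_F$ be the set of these primes, and put
$$\theta_F(x):=\sum_{p\in W_F,\ p\leq x}\log p .$$
In the following situation, which contains that of \cite{Lim}, only the two extremes occur.

\begin{pro}\label{simple}
Let $k$ be $\Q$ or an imaginary quadratic field, and let $F/k$ be cyclic of odd prime degree $\ell$. Let $p\nmid2d_Fh_F$ be a primitive root modulo $\ell$. Then $F$ is $p$-rational if and only if $p\notin W_F$.
\end{pro}

\begin{proof}
The quotient of $U_F$ by its torsion has rank $\ell-1$. It is killed by the norm of $F/k$, because $U_k$ is finite. It is therefore an invertible $\Z[\mu_\ell]$-module. Since $\mu_p\not\subset F$, the $\operatorname{Gal}(F/k)$-module $U_F/U_F^p$ is isomorphic to $\Z[\mu_\ell]/p$. This module is simple, as $p$ is inert in $\Q(\mu_\ell)$. Hence the equivariant map $\iota_p$ is either injective or trivial, and Proposition \ref{criterion} applies.
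\end{proof}

Now let $F$ be arbitrary. Take $p\in W_F$ and a prime $\gP$ of $E$ above $p$. Let $\sigma:F\to E$ be the restriction to $F$ of the Frobenius automorphism of $\gP$. Any $a\in U_F$ can be written $a=c^p$ with $c$ a unit of the unramified extension $E_\gP$ of $\Q_p$. The Frobenius image of $c$ is congruent to $c^p$ modulo $p$. Taking $p$-th powers, we get
\begin{equation}\label{frob}
a^p\equiv\sigma(a)\pmod{\gP^2}\qquad(a\in U_F).
\end{equation}

Given any embedding $\sigma:F\to E$ and $a=(a_1,\dots,a_m)\in U_F^m$, put $\sigma a:=(\sigma(a_1),\dots,\sigma(a_m))$. Define power series in $t=(t_1,\dots,t_m)$ by
\begin{equation}\label{series}
z_a:=\big(a_1(1+t_1),\dots,a_m(1+t_m)\big),\qquad
u_a:=\sum_{j=1}^m\sigma(a_j)\log(1+t_j).
\end{equation}
We shall compare $u_a$ with the integral homogeneous polynomial of degree $p$
$$w_p(z_1,\dots,z_m):=\frac{z_1^p+\dots+z_m^p-(z_1+\dots+z_m)^p}{p}.$$

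\begin{pro}\label{congruence}
Let $p\in W_F$, let $\gP$ be a prime of $E$ above $p$, and let $\sigma$ be the restriction of its Frobenius. Suppose that $a\in U_F^m$ satisfies $a_1+\dots+a_m=0$. Then, after discarding the terms of total degree at least $p$ in $t$, we have
$$z_{a,j}^{\,p}\equiv\sigma(a_j)\quad(1\leq j\leq m),\qquad u_a\equiv w_p(z_a)\pmod{\gP}.$$
\end{pro}

\begin{proof}
For $0<s<p$ we have $\binom ps\equiv(-1)^{s-1}p/s\pmod{p^2}$. Together with (\ref{frob}), this gives in degrees less than $p$
$$z_{a,j}^{\,p}\equiv\sigma(a_j)\big(1+p\log(1+t_j)\big)\pmod{\gP^2}.$$
The first assertion follows. Since $\sum_j\sigma(a_j)=0$, we also obtain $\sum_jz_{a,j}^{\,p}\equiv p\,u_a\pmod{\gP^2}$. On the other hand, $(\sum_jz_{a,j})^p=(\sum_ja_jt_j)^p$ has no term of degree less than $p$. It remains to divide by $p$, which is a uniformiser at $\gP$.
\end{proof}

Thus a transcendental function which depends only on $a$ and $\sigma$ becomes a polynomial of degree $p$ modulo $\gP$, while the functions $z_j^p$ become constants. Heath-Brown \cite{HB1} exploited these two features for a single prime and one variable, by Stepanov's method. We shall use many primes at once, by a determinant argument in the spirit of \cite{BP,HB2}.

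\section{A zero estimate}

The result of this section will show that our determinant is non-zero. Its proof follows the method of Philippon's zero estimates \cite{Ph} and of Faltings' product theorem \cite{Fa}.

We need the following form of B\'ezout's inequality (\cite[Proposition 2.3]{Fa}; see also \cite{Ev}). Let $\xi_1,\xi_2$ be the two hyperplane classes of $\PP^{m+1}\times\PP^m$. Consider a subscheme defined by forms of bidegree $(L,T)$. Let $Y_i$ be its irreducible components of codimension $c$, and let $\mu_i$ be the length of its local ring along $Y_i$. Then, for $\alpha+\beta=2m+1-c$,
\begin{equation}\label{bezout}
\sum_i\mu_i\,(Y_i\cdot\xi_1^\alpha\xi_2^\beta)\leq(L\xi_1+T\xi_2)^c\cdot\xi_1^\alpha\xi_2^\beta .
\end{equation}
We also use that an irreducible variety $V\subset\C^m$ and a finite set $A\subset\C$ satisfy
\begin{equation}\label{grid}
|V\cap A^m|\leq\deg V\cdot|A|^{\dim V}.
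\end{equation}
This follows by induction on $\dim V$: choose a coordinate which is not constant on $V$, and cut $V$ by the $|A|$ hyperplanes on which it takes a value in $A$.

Let $y=(y_1,\dots,y_m)$, $u$ and $z=(z_1,\dots,z_m)$ be variables. Introduce the commuting derivations
$$D_j:=z_j\frac{\partial}{\partial z_j}+y_j\frac{\partial}{\partial u}\qquad(1\leq j\leq m).$$
The numbers $D^\kappa Q(y,u,z)$ are the partial derivatives at $s=0$ of
\begin{equation}\label{flow}
s\longmapsto Q\Big(y,\ u+\sum_jy_js_j,\ z_1e^{s_1},\dots,z_me^{s_m}\Big).
\end{equation}

\begin{pro}\label{zero}
Let $m,L,T$ be positive integers with $T>B:=m!\,2^{2m+1}L^{m+1}$. Let $Q\in\C[y,u,z]$ have total degree at most $L$ in $(y,u)$ and at most $T$ in $z$. Let $A\subset\C^\times$ have $K$ elements, and let $\sigma:A\to\C$ be injective. Then at most $(2m+1)^3BK^{m/2}$ points $a\in A^m$ satisfy both of the following conditions:\\
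(i) $Q(\sigma a,u,z)$ is not the zero polynomial in $(u,z)$;\\
(ii) $D^\kappa Q(\sigma a,0,a)=0$ whenever $|\kappa|\leq(2m+1)T$.
\end{pro}

\begin{proof}
We may assume $Q\neq0$. Let $X$ be the open subset of $\C^m\times\C\times(\C^\times)^m$ on which the polynomial $Q(y,\cdot,\cdot)$ is non-zero. For $0\leq i\leq2m+1$, let $I_i$ be the ideal generated by the $D^\kappa Q$ with $|\kappa|\leq iT$, and let $Z_i$ be its zero set in $X$. These generators satisfy the same degree bounds as $Q$.

A point of $Z_{2m+1}$ lies on a chain $Y_{2m+1}\subset\dots\subset Y_0$, where $Y_i$ is an irreducible component of $Z_i$. As $\dim Y_0\leq2m$, two consecutive terms coincide. So every point $(\sigma a,0,a)$ to be counted lies on a common component $Y$ of $Z_i$ and $Z_{i+1}$, for some $i\leq2m$.

Fix such a $Y$. Let $Y'$ and $Y''$ be the Zariski closures of its projections to the $y$-space and the $z$-space. Write $d,d',d''$ for the dimensions of $Y,Y',Y''$. At a general point $x$ of $Y$, let $\mathcal D_x$ be the $m$-dimensional space spanned by the $D_j$. Let $\mathcal E_x$ be its intersection with the tangent space of $Y$, and put $e:=m-\dim\mathcal E_x$. The projection to the $z$-space is injective on $\mathcal D_x$, so that $e\geq m-d''$.

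\smallskip
\emph{Step 1: the multiplicity of $Y$.} Let $(\mathcal O,\gm)$ be the local ring of $X$ along $Y$. By the definition of $e$, after renumbering the $D_j$ we can find $f_1,\dots,f_e\in\gm$ such that the matrix $(D_jf_{j'})_{j,j'\leq e}$ is the identity modulo $\gm$. Let $\kappa\in\mathbf N^e$ with $|\kappa|\leq T$. Leibniz's rule gives
$$D^\kappa(I_i\mathcal O)\subset I_{i+1}\mathcal O\subset\gm,\qquad D^\kappa f^\kappa\equiv\kappa!\pmod\gm,$$
and $D^\kappa(f^\nu\mathcal O)\subset\gm$ whenever $\nu\neq\kappa$ and $|\nu|\geq|\kappa|$. Adjoin the $f^\kappa$ to $I_i\mathcal O$ one at a time, by decreasing $|\kappa|$. The relations above show that the ideal grows at each step. Hence $\mathcal O/I_i\mathcal O$ has length at least $\binom{T+e}{e}\geq T^e/m!$.

Embed the $(y,u)$-space in $\PP^{m+1}$ and the $z$-space in $\PP^m$, and put
$$\delta(Y):=\overline Y\cdot\xi_1^{d-d''}\xi_2^{d''}.$$
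This is the product of $\deg Y''$ and the degree of a general fibre of $\overline Y$ over $Y''$. In particular $\delta(Y)\geq1$. For fixed $(i,d,d'')$, inequality (\ref{bezout}) yields
\begin{equation}\label{sumY}
\sum_Y T^{e}\,\delta(Y)\leq B\,T^{m-d''}.
\end{equation}
Since $T>B$, each $Y$ satisfies $e=m-d''$. There are at most $(2m+1)^3$ triples $(i,d,d'')$, so (\ref{sumY}) gives
\begin{equation}\label{total}
\sum_{\text{all }Y}\delta(Y)\leq(2m+1)^3B.
\end{equation}

\emph{Step 2: $d=d'+d''$.} As $e=m-d''$, the space $\mathcal E_x$ projects isomorphically onto the tangent space of $Y''$. Its projection to the $y$-space is zero. The differential of $Y\to Y'\times Y''$ is therefore surjective at $x$, and this map is dominant. Hence $d$ is either $d'+d''$ or $d'+d''+1$.

In the second case, $Y=(Y'\times\C\times Y'')\cap X$. Fix the coordinates $y$ and $z$ of a point of $Y$. Since $Y\subset Z_1$, the function (\ref{flow}) vanishes to order greater than $T$ at $s=0$ for every $u$. Let $q\neq0$ be the leading coefficient of $Q(y,\cdot,\cdot)$ with respect to $u$. Extracting the highest power of $u$ from (\ref{flow}), we see that $q$ vanishes to order greater than $T$ at $z$. This contradicts $\deg q\leq T$.

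Thus $d=d'+d''$. A general fibre of $Y$ over $Y''$ then has dimension $d'$, and its linear projection to the $y$-space is dense in $Y'$. Consequently
\begin{equation}\label{degrees}
\delta(Y)\geq\deg Y'\cdot\deg Y''.
\end{equation}

\emph{Step 3: $d'+d''\leq m$.} Let $y\in Y'$ be the image of the general point $x$, and let $V$ be the component through $x$ of the fibre of $Y$ over $y$. It has dimension $d''$, so its general tangent spaces are the spaces $\mathcal E_x$. It follows that $V$ dominates $Y''$ and that
$$du=\sum_jy_j\frac{dz_j}{z_j}\quad\text{on }V.$$
On a smooth projective model of $V$, the right-hand side has at most simple poles, whereas $du$ has a pole of order at least two along any polar divisor of $u$. So $u$ is constant on $V$, and the form $\sum_jy_j\,dz_j/z_j$ vanishes on $Y''$. At a fixed smooth point of $Y''\cap(\C^\times)^m$, this vanishing imposes $d''$ independent linear conditions on $y$. Therefore $d'\leq m-d''$.

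\smallskip
One of $Y'$ and $Y''$ thus has dimension at most $m/2$. Apply (\ref{grid}) to $Y'$ and $\sigma(A)$, or to $Y''$ and $A$. In view of (\ref{degrees}), $Y$ contains at most $\delta(Y)K^{m/2}$ of the points $(\sigma a,0,a)$. The proposition now follows from (\ref{total}).
\end{proof}

\section{The case of an arbitrary number field}

If a set $A=-A$ has $K$ elements and $m$ is even, the equation
\begin{equation}\label{sum}
a_1+\dots+a_m=0
\end{equation}
has at least $K^{m/2}$ solutions in $A^m$, obtained by cancelling terms in pairs. We show that a set of units with substantially more solutions forces the Wieferich primes to be rare.

\begin{pro}\label{determinant}
Let $F$ be a number field of degree $n$. Let $A\subset U_F$ be a set of $K$ units, all of whose conjugates have modulus at most $e^\gamma$, where $\gamma\geq0$. Let $m\geq2$ and $\lambda\geq4$ be integers, and put $M:=(2m\lambda)^m$. Suppose that (\ref{sum}) has more than $M^{2m+3}K^{m/2}$ solutions in $A^m$. Then, for all $x\geq\lambda M^{m+3}$,
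$$\theta_F(x)\leq14\,n\,\big(\gamma+(2m+1)\log M\big)\,\frac x\lambda .$$
\end{pro}

\begin{proof}
Put $T:=\lceil x/\lambda\rceil$ and $J:=(2m+1)T$. We shall use Proposition \ref{zero} with $L=2M$. From $M\geq(8m)^m$ and $m!\leq m^m/2$, we get $m!\,2^{3m+2}\leq2M$ and $2(2m+1)^3\leq M$. Hence
\begin{equation}\label{B}
B<(2m+1)^3B\leq M^{m+3}\leq T.
\end{equation}
Until the last step, we fix an embedding $\sigma:F\to E$.

\smallskip
\emph{Step 1: choice of the points.} For a set $P$ of solutions of (\ref{sum}) in $A^m$, let $\mathcal H_P(s)$ be the space of functions on $P$ of the form $a\mapsto g(\sigma a)$, where $g\in\C[y]$ has degree at most $s$. We have $\dim\mathcal H_P(M)\leq\binom{M+m}m\leq M^m$.

Start with the set $P$ of all solutions. If some non-zero function in $\mathcal H_P(M)$ is supported on at most $M^{m+3}K^{m/2}$ points, remove its support from $P$, and repeat. Each removal lowers $\dim\mathcal H_P(M)$, so there are at most $M^m$ removals. By hypothesis, we end with a non-empty set $P$ such that
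\begin{equation}\label{support}
|\operatorname{supp}g|>M^{m+3}K^{m/2}\quad\text{for every non-zero }g\in\mathcal H_P(M).
\end{equation}

Put $H:=\dim\mathcal H_P(M)\geq1$. We claim that
\begin{equation}\label{doubling}
\dim\mathcal H_P(2M)\leq2^mH.
\end{equation}
Fix a monomial order refining the total degree. Then $\dim\mathcal H_P(s)$ is the number of monomials of degree at most $s$ outside the initial ideal of the ideal of $\sigma P$. The monomials outside this initial ideal form a set which is stable under taking divisors. So the map $y^\beta\mapsto y^{\lfloor\beta/2\rfloor}$ sends those of degree at most $2M$ to those of degree at most $M$. It is at most $2^m$-to-one, which proves the claim.

\smallskip
\emph{Step 2: a non-zero determinant.} Choose monomials $g_1,\dots,g_H$ of degree at most $M$ giving a basis of $\mathcal H_P(M)$. Consider the
$$N:=HM\binom{T+m}m$$
monomials $Q=g_s(y)\,u^kz^i$ with $1\leq s\leq H$, $0\leq k<M$ and $|i|\leq T$. Form a matrix with one column for each such $Q$, and one row for each pair $(a,\kappa)$ with $a\in P$ and $|\kappa|\leq J$. Its entry is the coefficient of $t^\kappa$ in $Q(\sigma a,u_a,z_a)$, in the notation (\ref{series}).

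The columns are linearly independent. Indeed, suppose that a non-trivial linear combination $Q$ of our monomials gives the zero column. The change of variables $t_j=e^{s_j}-1$ shows that condition (ii) of Proposition \ref{zero} holds at every $a\in P$. The coefficient in $Q$ of some $u^kz^i$ defines a non-zero element of $\mathcal H_P(M)$. By (\ref{support}), condition (i) then holds at more than $M^{m+3}K^{m/2}$ points of $P$. In view of (\ref{B}), this contradicts Proposition \ref{zero}.

Each entry is an $o_E$-linear combination of fractions $1/(s_1\cdots s_k)$, where $k<M$ and the positive integers $s_j$ have sum at most $J$. A prime power $q$ divides at most $\min(M,\lfloor J/q\rfloor)$ of the $s_j$. It follows that $s_1\cdots s_k$ divides
$$\Lambda:=\prod_{j=1}^M\operatorname{lcm}\big(1,\dots,\lfloor J/j\rfloor\big),
\qquad\text{and}\qquad\log\Lambda\leq2J(1+\log M).$$
Multiply the matrix by $\Lambda$, and let $\Delta\in o_E$ be a non-zero minor of size $N$.

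\smallskip
\emph{Step 3: the size of $\Delta$.} By Cauchy's inequality on $|t_1|=\dots=|t_m|=1/2$, every conjugate of an entry has modulus at most
$$C:=\Lambda\,2^J\,e^{\gamma M}(me^\gamma)^M(2e^\gamma)^T.$$
We have $M\leq T$, so that $N\leq(T+1)^{2m+1}\leq e^J$ and $M\log m+T\leq J$. Therefore
$$\log(NC)\leq3\gamma T+J(5+2\log M)\leq3(\gamma T+J\log M),$$
because $\log M\geq\log256>5$. Each conjugate of $\Delta$ has modulus at most $(NC)^N$, whence
\begin{equation}\label{upper}
\log|\operatorname{Norm}_{E/\Q}\Delta|\leq3N\,[E:\Q]\,(\gamma T+J\log M).
\end{equation}

\emph{Step 4: the divisibility of $\Delta$.} Let $p\in W_F$ with $J<p\leq x$, and let $\gP$ be a prime of $E$ above $p$ whose Frobenius restricts to $\sigma$. Note that $p\nmid\Lambda$. By Proposition \ref{congruence}, the column attached to a polynomial is unchanged modulo $\gP$ when we replace $u$ by $w_p(z)$, and then each $z_j^p$ by $y_j$.

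The polynomial $w_p(z)^kz^i$ has degree less than $Mp$. Hence every column of our matrix is, modulo $\gP$, a linear combination of the columns attached to the monomials
$$y^\beta z^\nu,\qquad|\beta|\leq2M,\quad0\leq\nu_1,\dots,\nu_m<p.$$
The vectors $((\sigma a)^\beta)_{a\in P}$ have rank at most $2^mH$ by (\ref{doubling}), and reduction modulo $\gP$ cannot increase this rank. So each $\nu$ contributes at most $2^mH$ to the rank of the matrix modulo $\gP$. This rank is thus at most
$$(2p)^mH\leq(2\lambda T)^mH=\frac{HMT^m}{m^m}\leq\frac{m!}{m^m}\,N\leq\frac N2 .$$
Consequently the valuation of $\Delta$ at $\gP$ is at least $N/2$.

\smallskip
\emph{Step 5: conclusion.} Comparing with (\ref{upper}), we see that the primes $\gP$ of Step 4 satisfy
$$\sum_\gP\log|o_E/\gP|\leq6\,[E:\Q]\,(\gamma T+J\log M).$$
Add these inequalities for the $n$ embeddings $\sigma$. Every prime of $E$ above a prime $p\in W_F$ with $J<p\leq x$ is counted once, and the primes above $p$ contribute $[E:\Q]\log p$ in all. The primes $p\leq J$ contribute at most $2J$ to $\theta_F(x)$. Hence
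$$\theta_F(x)\leq6n(\gamma T+J\log M)+2J\leq7nT\big(\gamma+(2m+1)\log M\big).$$
Since $T\leq2x/\lambda$, the proposition follows.
\end{proof}

The required solutions of (\ref{sum}) come from the geometry of numbers. Recall that $\rho_F=\max(1,R_F^{1/r})$.

\begin{lem}\label{count}
Suppose $r\geq1$ and put $\gamma:=110\rho_F$. There is a set $A$ of $K\geq e^n$ units, all of whose conjugates have modulus at most $e^\gamma$, such that for every even $m\geq2$ the equation (\ref{sum}) has at least $K^m(2me^\gamma)^{-n}$ solutions in $A^m$.
\end{lem}

\begin{proof}
The usual logarithmic map sends $U_F$ onto a lattice of covolume $\sqrt{r+1}\,R_F$ in the hyperplane $\sum x_v=0$ of $\R^{r+1}$. Let $A$ be the set of units whose image lies in the cube $[-\gamma,\gamma]^{r+1}$. Then $A=-A$, and the bound on the conjugates holds.

The width of the cube in the direction normal to the hyperplane is $2\gamma\sqrt{r+1}$. By Brunn's theorem the central section is the largest of the parallel sections, so its volume is at least $(2\gamma)^r/\sqrt{r+1}$. A symmetric convex body in an $r$-dimensional space contains at least $2^{-r}\,\mathrm{volume}/\mathrm{covolume}$ lattice points (Blichfeldt, van der Corput). Therefore
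$$K\geq\frac{\gamma^r}{(r+1)R_F}\geq55^r\geq e^{4r}\geq e^n,$$
where we used $n\leq2(r+1)\leq4r$.

Give $F\otimes\R$ the supremum norm over the archimedean places. Distinct elements of $o_F$ are at distance at least $1$, and a sum of $m/2$ elements of $A$ has norm at most $me^\gamma/2$. Comparing volumes, there are at most $(me^\gamma+1)^n\leq(2me^\gamma)^n$ such sums. By the Cauchy--Schwarz inequality, at least $K^m(2me^\gamma)^{-n}$ pairs of $(m/2)$-tuples have equal sums. As $A=-A$, each pair gives a different solution of (\ref{sum}).
\end{proof}

\begin{theorem}\label{general}
Let $F$ be a number field of degree $n$ with infinitely many units. Then, for all $x\geq e^{n^2}$,
$$\theta_F(x)\leq20\,n^4\exp\Big(-\frac n{10^4\rho_F}\Big)\,x .$$
\end{theorem}

\begin{proof}
Take $\gamma$ and $A$ from Lemma \ref{count}. Let $m$ be the even integer with $8\gamma\leq m<8\gamma+2$, so that $880\leq m\leq10^3\rho_F$. Put $\eta:=e^{n/(10m)}$. It is enough to prove $\theta_F(x)\leq20n^4x/\eta$.

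This is clear if $\eta\leq10n^4$, since $\theta_F(x)\leq2x$. Otherwise $n>10m$ and $\eta>8m$. The integer $\lambda:=\lfloor\eta/(2m)\rfloor$ then satisfies $\lambda\geq4$ and $\lambda\geq\eta/(4m)$. Moreover $M=(2m\lambda)^m$ satisfies $\log M\leq n/10$. Hence
$$\log\big((2me^\gamma)^nM^{2m+3}\big)\leq n\Big(\log(2m)+\frac m8+\frac{2m+3}{10}\Big)<\frac{mn}2\leq\log K^{m/2}.$$
By Lemma \ref{count}, the hypothesis of Proposition \ref{determinant} holds. We also have $\log(\lambda M^{m+3})\leq(m+4)n/10\leq n^2$. The proposition gives
$$\theta_F(x)\leq14n\Big(\frac m8+\frac{(2m+1)n}{10}\Big)\frac{4m}\eta\,x\leq\frac{20n^2m^2}\eta\,x\leq\frac{20n^4}\eta\,x. \qedhere$$
\end{proof}

By the prime number theorem, a set of primes for which $\sum_{p\leq x}\log p\leq cx$ for all large $x$ has upper density at most $c$. So Theorem \ref{general} gives the density bound stated in the introduction.

\section{The cyclic case}

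Louboutin \cite{Lo} proved that the residue of $\zeta_F$ at $1$ is at most $\big(e\log|d_F|/(2n-2)\big)^{n-1}$ when $n\geq2$. Since $F$ contains at most $2n^2$ roots of unity, the class number formula yields
\begin{equation}\label{hR}
h_FR_F\leq2n^2\sqrt{|d_F|}\,\Big(\frac{e\log|d_F|}{2n-2}\Big)^{n-1}.
\end{equation}
Every number field satisfies $R_F>1/5$ by a theorem of Friedman \cite{Fr}, so (\ref{hR}) also bounds $h_F$.

\begin{theorem}\label{cyclic}
Let $0<\varepsilon<1$, and let $\ell$ be a prime which is sufficiently large in terms of $\varepsilon$. Let $k$ be $\Q$ or an imaginary quadratic field, and let $F/k$ be cyclic of degree $\ell$ with
$$|d_F|\leq\ell^{(2-\varepsilon)\ell}.$$
Let $\mathcal B_F$ be the set of primes $p$ which are primitive roots modulo $\ell$ and at which $F$ is not $p$-rational. Then
$$\sum_{p\in\mathcal B_F,\ p\leq x}\log p\leq x\exp(-\ell^{\varepsilon/3})\qquad\text{for all }x\geq e^{4\ell^2}.$$
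In particular, $\mathcal B_F$ has upper density at most $\exp(-\ell^{\varepsilon/3})$.
\end{theorem}

\begin{proof}
Here $r=\ell-1$, and $n$ is $\ell$ or $2\ell$. By (\ref{hR}),
$$\log(h_FR_F)\leq\Big(1-\frac\varepsilon2\Big)\ell\log\ell+O(\ell\log\log\ell).$$
Thus $\rho_F\leq\ell^{1-\varepsilon/2}(\log\ell)^{O(1)}$ and $\log(2|d_F|h_F)=O(\ell\log\ell)$, with absolute implied constants. By Proposition \ref{simple}, a prime of $\mathcal B_F$ either divides $2d_Fh_F$ or lies in $W_F$. Theorem \ref{general} therefore bounds our sum by
$$O(\ell\log\ell)+320\,\ell^4\exp\big(-\ell^{\varepsilon/2}(\log\ell)^{-O(1)}\big)\,x.$$
For large $\ell$ and $x\geq e^{4\ell^2}$, this is at most $x\exp(-\ell^{\varepsilon/3})$.
\end{proof}

The primitive roots modulo $\ell$ have density $\varphi(\ell-1)/(\ell-1)\gg1/\log\ell$. So the proportion of exceptions among them tends to zero as $\ell$ grows.

\subsection{Real cyclic case}

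A cyclic field of odd prime degree $\ell$ and conductor $f$ is totally real, and its discriminant is $f^{\ell-1}$. For large $\ell$, Theorem \ref{cyclic} thus applies to every such field with $f\leq\ell^{2-\varepsilon}$. The following result of Mikawa shows that these fields exist in most prime degrees.

\begin{theorem}[\cite{Mi}]\label{mikawa}
Let $c>32/17$ and $c'>0$. For all integers $q\in(N,2N]$, with $O(N(\log N)^{-c'})$ exceptions, the least prime congruent to $1$ modulo $q$ is $O(q^c)$.
\end{theorem}

Call an odd prime $\ell$ \emph{admissible} if the least prime $f\equiv1\pmod\ell$ is at most $\ell^{19/10}$. In that case, let $F_\ell$ be the subfield of degree $\ell$ of $\Q(\mu_f)$. By Theorem \ref{mikawa} with $c=1.89$ and $c'=2$, the proportion of admissible primes among the primes of $(N,2N]$ tends to $1$. Taking $\varepsilon=1/10$ in Theorem \ref{cyclic}, we obtain the following result towards Gras's conjecture.

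\begin{cor}\label{fixed}
For every large admissible prime $\ell$, hence for a set of primes $\ell$ of density one, the field $F_\ell$ is $p$-rational for a set of primes $p$ of lower density at least
$$\frac{\varphi(\ell-1)}{\ell-1}-\exp(-\ell^{1/30})>0 .$$
\end{cor}

Since Theorem \ref{cyclic} is uniform in $\ell$, we can let the degree grow with $p$. The condition on primitive roots then disappears.

\begin{theorem}\label{almostall}
For all primes $p\leq x$, with $O\big(x\exp(-(\log x)^{1/61})\big)$ exceptions, there exists a totally real $p$-rational field which is cyclic over $\Q$ of prime degree $\ell\neq p$, where
$$\tfrac14\sqrt{\log x}<\ell\leq\tfrac12\sqrt{\log x}.$$
\end{theorem}

\begin{proof}
Let $x$ be large, and put $N:=\frac14\sqrt{\log x}$ and $s:=\lfloor\sqrt N\rfloor$. Choose distinct admissible primes $\ell_1,\dots,\ell_s$ in $(N,2N]$. Their product $q$ is at most $\sqrt x$.

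Consider the invertible classes modulo $q$ which are primitive roots modulo none of the $\ell_i$. By the Chinese remainder theorem, their proportion is
$$\prod_{i=1}^s\Big(1-\frac{\varphi(\ell_i-1)}{\ell_i-1}\Big)\leq\exp\Big(-\frac{cs}{\log N}\Big)$$
for an absolute constant $c>0$. By the Brun--Titchmarsh inequality, each class contains at most $4x/(\varphi(q)\log x)$ primes up to $x$. So these classes contain $O(x\exp(-N^{1/3}))$ such primes in all.

Every other prime $p\leq x$ not dividing $q$ is a primitive root modulo some $\ell_i$. The field $F_{\ell_i}$ is then $p$-rational unless $p\in\mathcal B_{F_{\ell_i}}$. As $x\geq e^{4\ell_i^2}$, Theorem \ref{cyclic} shows that these $s$ sets contain $O(sx\exp(-N^{1/30}))$ primes up to $x$. Both exceptional sets, and the $s$ divisors of $q$, are within the stated bound.
\end{proof}

\subsection{Imaginary cyclic case}

Let $p$ be odd, and let $L$ be a totally imaginary quadratic extension of a totally real $p$-rational field. By \cite[Proposition 2.14]{BM}, $L$ is $p$-rational provided that $p\nmid h_L$ and that no $p$-adic completion of $L$ contains $\mu_p$. Both conditions hold when $p\nmid2d_Lh_L$.

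\begin{cor}\label{imaginary}
Fix an imaginary quadratic field $k$.\\
(i) Let $\ell$ be a large admissible prime. Then $kF_\ell$ is $p$-rational for all the primes $p$ which are primitive roots modulo $\ell$, outside a set of upper density at most $\exp(-\ell^{1/30})$. In particular, the conjecture of Hajir and Maire holds for these pairs $(p,\ell)$.\\
(ii) In Theorem \ref{almostall}, one may also require the compositum of the cyclic field with $k$ to be $p$-rational. The implied constant then depends on $k$.
\end{cor}

\begin{proof}
The field $L=kF_\ell$ is cyclic of degree $\ell$ over $k$, and $|d_L|\leq|d_k|^\ell d_{F_\ell}^2$. By (\ref{hR}), only $O_k(\ell\log\ell)$ primes divide $2d_Lh_L$. At every other prime, $L$ is $p$-rational as soon as $F_\ell$ is. So (i) follows from Theorem \ref{cyclic}. For (ii), discard these primes for each of the fields $F_{\ell_i}$ in the proof of Theorem \ref{almostall}.
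\end{proof}

Theorem \ref{cyclic} also applies to fields which are not Galois over $\Q$.

\begin{Ex}
Fix an imaginary quadratic field $k$, and let $\ell$ be a large prime. Suppose that a prime $f\equiv1\pmod\ell$ with $f\leq\ell^{19/10}$ splits in $k$ as $\mathfrak f\bar{\mathfrak f}$. The ray class field modulo $\mathfrak f$ contains a cyclic extension $F/k$ of degree $\ell$. As $\ell\nmid h_k$, it is ramified at $\mathfrak f$. It is unramified at $\bar{\mathfrak f}$, so it is not Galois over $\Q$. We have $|d_F|=|d_k|^\ell f^{\ell-1}$, and Theorem \ref{cyclic} with $\varepsilon=1/20$ shows that $F$ is $p$-rational for a positive proportion of the primes $p$.
\end{Ex}

\subsection{A step further}

Two obstacles separate these results from Greenberg's conjecture. First, in a real multi-quadratic field the Galois module $U_F/U_F^p$ is a sum of lines, so the non-vanishing of $\iota_p$ is much weaker than its injectivity. Second, Theorem \ref{general} is useful only when $\rho_F$ is less than a small multiple of $n/\log n$. The root discriminant of a multi-quadratic field grows faster than any power of its degree, so (\ref{hR}) gives no such bound.

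For the groups $(\Z/\ell)^t$ with $\ell$ large, only the second obstacle remains. Indeed, an abelian field of degree prime to $p$ is $p$-rational when all its cyclic subfields are \cite[Proposition 3.6]{Gre}. By Linnik's theorem, there is a field with group $(\Z/\ell)^t$ whose conductor is $\ell^{O(t)}$. This leads to the following question.

\begin{question}
Fix $c\geq2$. Is there $c'>0$ such that $W_F$ has upper density at most $\exp(-\ell^{c'})$ for every cyclic field $F$ of large prime degree $\ell$ and conductor at most $\ell^c$?
\end{question}

A positive answer for all $c$ would give, for every $t$ and almost every $p$, a $p$-rational field with Galois group $(\Z/\ell)^t$ for some prime $\ell\neq p$.

\end{document}
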